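\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[margin=1in]{geometry}

\begin{document}

\begin{center}
{\Large\bf Constraining the couplings of H+$\gamma$ production\\[1mm] with W+$\gamma$ and Z+$\gamma$ data at the LHC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
At dimension six, a Higgs boson and a hard photon are produced through $H\gamma\gamma$ and $HZ\gamma$ vertices and through $q\bar qH\gamma$ contact vertices generated by dipole operators. Higgs decays constrain the former well enough that the contact vertices determine how large the signal can be. This paper derives new limits on them from published W+$\gamma$ and Z+$\gamma$ searches. In W+$\gamma$ production the dipoles give the same high-energy spectrum as the triple-gauge operator. This yields $|C_{uB}|,|C_{dB}|<0.048$ TeV$^{-2}$ at 95\% confidence level, about three times below the Drell--Yan limits. For Z+$\gamma$ production I prove that, for arbitrary complex dipoles, the squared tree amplitude is at least its standard model value plus the squared $q\bar qH\gamma$ contact amplitude. With a moment inequality and a monotonicity assumption on the parton luminosity, this bounds the up and down contact couplings by $0.067$ and $0.098$ TeV$^{-2}$ with all electroweak dipoles free. The calculation is analytic, and the ratios of signals are evaluated at leading order.
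\end{abstract}

\section{Introduction}

The Higgs boson has so far behaved as the standard model (SM) predicts. If new particles are heavy, their leading effects are described by the dimension-six operators of the SM effective field theory \cite{warsaw}. Processes that are rare in the SM and grow with energy in the effective theory are good places to look for them.

Khanpour, Khatibi and Mohammadi Najafabadi proposed H+$\gamma$ production for this purpose \cite{kkm}. From photons with $p_T>400$ GeV they projected limits on the bosonic coefficients $\bar c_\gamma$, $\bar c_{HW}$ and $\bar c_{HB}$. They also listed the $q\bar qH\gamma$ contact couplings, but dropped them because their parametrization makes them proportional to the Yukawa couplings. That proportionality is a flavor assumption and does not follow from gauge invariance.

The bosonic couplings have since been studied in Refs.~\cite{shi,davis} and in a dedicated CMS search \cite{cmsHa}. CMS left out the contact couplings, expecting them to be better constrained by processes such as Drell--Yan. Biswas and Datta bounded them with H+$\gamma$ resonance-search data \cite{bd}. The strongest collider limits I know of come from the Drell--Yan, $WW$ and $WZ$ analysis of da Silva Almeida et al.~\cite{areg}.

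In this article I improve those limits using the processes in which a longitudinal $W$ or $Z$ takes the place of the Higgs boson. The underlying mechanism, Goldstone boson equivalence \cite{et}, is well known. The resulting energy growth was used for electroweak dipoles in $WW$ and $WZ$ production in Ref.~\cite{areg}, and for gluon dipoles in $Z$+jet production in Refs.~\cite{hw,hnw}. Related projections for $WH$ production appear in Ref.~\cite{bonnefoy}. To my knowledge, the inequality (\ref{main}), the two ways of converting triple-gauge limits into dipole limits, and the resulting bounds are new. I do not improve on global fits for the three bosonic coefficients.

Section~\ref{sec:frame} defines the couplings, and Section~\ref{sec:amp} derives the amplitudes. Section~\ref{sec:ana} connects them to the published searches. The limits are collected in Section~\ref{sec:res}, and Section~\ref{sec:sum} concludes.

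\section{Theoretical framework}\label{sec:frame}

Light-quark masses, Yukawa couplings and mixing are neglected. The electroweak dipole operators are \cite{warsaw}
\begin{align}
{\cal L}_{\rm dip}={}&\bar Q_L\sigma^{\mu\nu}u_R\,(C_{uB}B_{\mu\nu}+C_{uW}\tau^IW^I_{\mu\nu})\tilde\Phi\nonumber\\
&+\bar Q_L\sigma^{\mu\nu}d_R\,(C_{dB}B_{\mu\nu}+C_{dW}\tau^IW^I_{\mu\nu})\Phi+{\rm h.c.}
\end{align}
The coefficients are complex and include the factor $1/\Lambda^2$. As in Ref.~\cite{areg}, they are flavor diagonal and equal for the first two generations. Initial-state bottom quarks are ignored.

Setting $W^3=s_WA+c_WZ$ and $B=c_WA-s_WZ$ gives
\begin{align}
{\cal L}_{\rm dip}\supset{}&\frac{v+h}{\sqrt2}\sum_{q=u,d}\bar q_L\sigma^{\mu\nu}q_R\,(C_qF_{\mu\nu}+C_{qZ}Z_{\mu\nu})\nonumber\\
&+\left(D_d\,\phi^+\bar u_L\sigma^{\mu\nu}d_R-D_u\,\phi^-\bar d_L\sigma^{\mu\nu}u_R\right)F_{\mu\nu}+{\rm h.c.},\label{mass}
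\end{align}
where $\phi^\pm$ are the charged Goldstone fields and
\begin{align}
C_u&=c_WC_{uB}+s_WC_{uW},& D_u&=c_WC_{uB}-s_WC_{uW},\nonumber\\
C_d&=c_WC_{dB}-s_WC_{dW},& D_d&=c_WC_{dB}+s_WC_{dW}.\label{comb}
\end{align}
The $q\bar qH\gamma$ contact couplings are $C_u$ and $C_d$. The $Z$ dipoles $C_{qZ}$ are independent of them.

With an on-shell photon, the CP-even bosonic operators enter through
\begin{equation}
{\cal L}_{\rm bos}=-\tfrac14g_{\gamma\gamma}hF_{\mu\nu}F^{\mu\nu}-\tfrac12g_{\gamma Z}hZ_{\mu\nu}F^{\mu\nu}.
\end{equation}
In the basis of Ref.~\cite{kkm}, and without the SM loops,
\begin{equation}
g_{\gamma\gamma}=-\frac{16s_W^2}{v}\bar c_\gamma,\qquad
g_{\gamma Z}=\frac{2s_W}{c_Wv}\bar c_{\gamma Z},\qquad
\bar c_{\gamma Z}\equiv\bar c_{HW}-\bar c_{HB}+8s_W^2\bar c_\gamma .
\end{equation}

The SM couplings of a quark to the $Z$ are $g_L=e(T_3-Qs_W^2)/(s_Wc_W)$ and $g_R=-eQs_W/c_W$, and I write $G=g_L^2+g_R^2$. For both quark types,
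\begin{equation}
|g_L-g_R|=m_Z/v,\qquad g_Lg_R<0 .\label{gprop}
\end{equation}
The numerical inputs are $e^2=0.098$, $s_W^2=0.231$, $g=e/s_W$, $v=246$ GeV, $m_Z=91.19$ GeV and $m_H=125$ GeV.

\section{H+$\gamma$ production and its electroweak partners at the LHC}\label{sec:amp}

Let $p_1$, $p_2$, $k$ and $q$ be the momenta of the quark, the antiquark, the photon and the massive boson. Define $s=(p_1+p_2)^2$, $t=(p_1-k)^2$ and $u=(p_2-k)^2$, so that $tu=sp_T^2$. The photon polarization is $\epsilon$, and $\theta$ is the center-of-mass scattering angle. Sums run over all spins, and $d\hat\sigma/dt=\sum|M|^2/(192\pi s^2)$.

\subsection{H+$\gamma$}

Up to a phase, the contact amplitude is
\begin{equation}
M_{\rm c}=\sqrt2\,\bar v(p_2)\slashed k\slashed\epsilon\,(C_qP_R+C_q^*P_L)\,u(p_1),\qquad
\sum|M_{\rm c}|^2=8|C_q|^2\,tu .\label{contact}
\end{equation}
The bosonic amplitude conserves quark chirality, so it does not interfere with $M_{\rm c}$. For chirality $\chi=L,R$ and quark current $J$, it equals $F_\chi(k\cdot q)(\epsilon\cdot J)/s$ in the center-of-mass frame, where
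\[
F_\chi=eQ\,g_{\gamma\gamma}+g_\chi\,g_{\gamma Z}\,\frac{s}{s-m_Z^2}.
\]
Since $\sum_\epsilon|\epsilon\cdot J|^2=s(1+\cos^2\theta)$,
\begin{align}
\sum|M_{H\gamma}|^2&=8|C_q|^2tu+(F_L^2+F_R^2)\frac{t^2+u^2}{2s},\label{Ha}\\
\hat\sigma_{H\gamma}&=\frac{4|C_q|^2s+F_L^2+F_R^2}{576\pi}\Big(1-\frac{m_H^2}{s}\Big)^3.\label{sigHa}
\end{align}

The bosonic term is limited by Higgs decays, a known argument \cite{shi,davis} that I repeat with recent data. The SM widths $\Gamma_{\gamma\gamma}=9.3$ keV and $\Gamma_{Z\gamma}=6.3$ keV \cite{yr4} correspond to effective couplings of size $0.031$ and $0.056$ TeV$^{-1}$. The measured signal strengths are $\mu_{\gamma\gamma}=1.04^{+0.10}_{-0.09}$ \cite{atlasaa} and $\mu_{Z\gamma}=1.3^{+0.6}_{-0.5}$ \cite{atlasHZa}. For SM production rates and total width, a new coupling is at most $1+\sqrt\mu$ times the SM one. Taking $\mu_{\gamma\gamma}<1.24$ and $\mu_{Z\gamma}<2.5$ gives $|g_{\gamma\gamma}|<0.066$ TeV$^{-1}$ and $|g_{\gamma Z}|<0.145$ TeV$^{-1}$, or
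\begin{equation}
|\bar c_\gamma|<0.0044,\qquad|\bar c_{\gamma Z}|<0.033 .\label{bos}
\end{equation}
These ranges include the solutions in which a decay amplitude changes sign. They already lie inside the 300 fb$^{-1}$ projections of Ref.~\cite{kkm}.

In the region $p_T>400$ GeV one has $s>0.67$ TeV$^2$, and Eq.~(\ref{bos}) implies $F_L^2+F_R^2<2.9\times10^{-3}$ TeV$^{-2}$. At the existing limit $|C_u|=0.12$ TeV$^{-2}$ \cite{areg}, the contact term in Eq.~(\ref{sigHa}) is more than 13 times this value. Lowering the allowed H+$\gamma$ signal therefore requires a better limit on $C_q$.

\subsection{W+$\gamma$}

At high energy, the amplitude for a longitudinal $W$ equals that for $\phi^\pm$ \cite{et}. Compared with Eq.~(\ref{contact}), each charged vertex in Eq.~(\ref{mass}) is larger by $\sqrt2$ and contributes one helicity configuration instead of two. For $u\bar d\to W^+\gamma$ and its conjugate this gives
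\begin{equation}
\sum|M_{W\gamma}^{\rm dip}|^2=8\,(|D_u|^2+|D_d|^2)\,tu .\label{Wdip}
\end{equation}

The triple-gauge operator $c_{WWW}{\rm Tr}[\hat W_\mu{}^\nu\hat W_\nu{}^\rho\hat W_\rho{}^\mu]$ generates $\lambda_\gamma=\frac32g^2m_W^2c_{WWW}$ \cite{degrande}. It has two leading amplitudes, with equal $W$ and photon helicities, each of modulus \cite{bho}
\[
\frac{eg|\lambda_\gamma|}{2\sqrt2\,m_W^2}\,s\sin\theta=\frac{3eg^3}{4\sqrt2}|c_{WWW}|\,s\sin\theta .
\]
This agrees with Eq.~(3.6) of Ref.~\cite{areg} when the $Z$ is replaced by a photon. Using $s^2\sin^2\theta=4tu$,
\begin{equation}
\sum|M_{W\gamma}^{WWW}|^2=\tfrac94e^2g^6c_{WWW}^2\,tu .\label{WWW}
\end{equation}
Equations (\ref{Wdip}) and (\ref{WWW}) have the same initial state and the same dependence on $s$ and $\theta$. Both hold up to relative corrections of order $m_W^2/p_T^2$.

\subsection{Z+$\gamma$}

The W+$\gamma$ process measures $D_q$, which fixes $|C_q|$ when one operator is present at a time. The Z+$\gamma$ process measures $C_q$ itself. It also depends on $C_{qZ}$, and diagrams with two dipole vertices interfere with the SM, so cancellations must be ruled out.

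\medskip\noindent
{\bf Proposition.} {\it For all complex $C_q$ and $C_{qZ}$, all angles, and $s\ge2m_Z^2$, the complete tree amplitude of ${\cal L}_{\rm SM}+{\cal L}_{\rm dip}$ for $q\bar q\to Z\gamma$ satisfies}
\begin{equation}
\sum|M_{Z\gamma}|^2\ \ge\ \sum|M^{\rm SM}_{Z\gamma}|^2+8|C_q|^2\,tu .\label{main}
\end{equation}

\noindent{\it Proof.} Write $m=m_Z$, $\Delta=s-m^2$, $a=\sqrt2vC_q$ and $b=\sqrt2vC_{qZ}$. Let $P=p_1-k$, $P'=k-p_2$ and $\Sigma^\alpha=\frac12[\slashed q,\gamma^\alpha]$. Apart from factors of $-i$, the photon and $Z$ vertices are
\[
eQ\slashed\epsilon+\slashed k\slashed\epsilon\,(aP_R+a^*P_L),\qquad
\gamma^\alpha(g_LP_L+g_RP_R)+\Sigma^\alpha(bP_R+b^*P_L).
\]
Split the amplitude as $M_0+M_a+M_b+M_{ab}$ according to the dipole vertices it contains. The terms $M_0$ and $M_{ab}$ conserve chirality, while $M_a$ and $M_b$ flip it. The two pairs do not interfere. With the couplings removed and $k\cdot\epsilon=0$ used, the Dirac chains are
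\begin{align*}
\Gamma_0&=\frac{\gamma^\alpha\slashed P\gamma^\mu}{t}+\frac{\gamma^\mu\slashed P'\gamma^\alpha}{u},&
\Gamma_a&=\frac{\gamma^\alpha\slashed p_1\slashed k\gamma^\mu}{t}+\frac{\gamma^\mu\slashed k\slashed p_2\gamma^\alpha}{u},\\
\Gamma_b&=\frac{\Sigma^\alpha\slashed P\gamma^\mu}{t}+\frac{\gamma^\mu\slashed P'\Sigma^\alpha}{u},&
\Gamma_{ab}&=\frac{\Sigma^\alpha\slashed p_1\slashed k\gamma^\mu}{t}+\frac{\gamma^\mu\slashed k\slashed p_2\Sigma^\alpha}{u}.
\end{align*}
Superscripts $t$ and $u$ will denote the first and second term of each chain.

The $Z$ polarization sum is $-g_{\alpha\beta}+q_\alpha q_\beta/m^2$. Contraction with $q_\alpha$ annihilates $M_0$, $M_b$ and $M_{ab}$. In $M_a$ the $Z$ couples to opposite chiralities in the two diagrams. Using $\bar v\slashed q=\bar v\slashed P$ and $\slashed qu=-\slashed P'u$, one finds for a right-handed quark
\[
\frac{q_\alpha}{m}M_a^\alpha=\frac{a(g_L-g_R)}{m}\,\bar v\slashed k\slashed\epsilon P_Ru=\pm\sqrt2\,C_q\,\bar v\slashed k\slashed\epsilon P_Ru ,
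\]
where the last step uses Eq.~(\ref{gprop}). This is the contact amplitude (\ref{contact}). Adding the other chirality, the $q_\alpha q_\beta$ term contributes exactly $8|C_q|^2tu$.

For the $g_{\alpha\beta}$ term define $(X,Y)={\rm Tr}[\slashed p_2X^{\alpha\mu}\slashed p_1\bar Y_{\alpha\mu}]$, where the bar reverses the order of the Dirac matrices. The identities
\begin{gather*}
\slashed p_1\slashed k\gamma^\mu\slashed p_1=-(t\gamma^\mu+2p_1^\mu\slashed k)\slashed p_1,\qquad
\Sigma^\alpha\slashed k\Sigma_\alpha=2\Delta\slashed q-m^2\slashed k,\\
(s+t)(s+u)=m^2s+tu,
\end{gather*}
together with the usual contractions give
\begin{align*}
(\Gamma_a^t,\Gamma_a^t)&=8s,&(\Gamma_a^t,\Gamma_a^u)&=0,\\
(\Gamma_a^t,\Gamma_b^t)&=8s+4u,&(\Gamma_a^t,\Gamma_b^u)&=-4(s+t),\\
(\Gamma_{ab}^t,\Gamma_0^t)&=4s+8u,&(\Gamma_{ab}^t,\Gamma_0^u)&=4s,\\
(\Gamma_b^t,\Gamma_b^t)&=8\Delta-\frac{4m^2(2\Delta+u)}{t},&(\Gamma_b^t,\Gamma_b^u)&=\frac{4m^2(m^2s-tu)}{tu}.
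\end{align*}
The remaining traces follow from $t\leftrightarrow u$ by charge conjugation. Traces with $\gamma_5$ vanish because only three momenta are independent. Each chirality therefore contributes half of a trace times its couplings. The result is
\begin{equation}
\sum|M_{Z\gamma}|^2=\sum|M_0|^2+8|C_q|^2tu+\sum|M_{ab}|^2+R,
\end{equation}
with
\begin{align}
R={}&8Gs|a|^2+8eQ(g_L+g_R)(2s+m^2)\,{\rm Re}(ab^*)\nonumber\\
&+e^2Q^2|b|^2\Big[16\Delta+\frac{4m^2(s^2+m^4)}{tu}\Big].\label{R}
\end{align}

It remains to show $R\ge0$. Since $tu\le s^2/4$, the square bracket is at least $16s$. Equation (\ref{gprop}) gives $G\ge(g_L+g_R)^2$, and $2s+m^2\le5s/2$ by hypothesis. With $y_1=|a(g_L+g_R)|$ and $y_2=|eQb|$,
\[
R\ge s\,(8y_1^2-20y_1y_2+16y_2^2)\ge0,
\]
because $20^2<4\cdot8\cdot16$. \hfill$\square$

\medskip
As a check, set $m=0$, $g_L=g_R=eQ=1$ and $a=b$ real. Then $R=64a^2s$. After crossing, this is the high-energy term quadratic in the anomalous moment in Powell's formula for Compton scattering \cite{powell}.

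\section{Analysis strategy}\label{sec:ana}

The experiments have set limits on triple-gauge signals with full background estimates and detector simulation. Only the ratio of the dipole signal to those signals is needed here. I evaluate it at leading order, which assumes equal radiative corrections at fixed $s$. Both signals are color singlets made from a local quark bilinear, so they share their soft and collinear QCD radiation. Section~\ref{sec:res} quantifies the dependence on this assumption.

\subsection{The W+$\gamma$ channel}

From the photon $p_T$ spectrum in $\ell\nu\gamma$ events with 137 fb$^{-1}$, CMS finds \cite{cmsWa1}
\begin{equation}
-0.90<c_{WWW}<0.91\ {\rm TeV}^{-2}\label{cwww}
\end{equation}
at 95\% confidence level (CL). Interference with the SM is suppressed in this observable by helicity selection rules \cite{azatov}. The near symmetry of the interval confirms that the quadratic term (\ref{WWW}) sets the limit.

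The two signals differ only in the $W$ polarization, which affects the lepton acceptance. Let $z$ be the momentum fraction of the lepton in the decay of a fast $W$. Its distribution is $6z(1-z)$ for the dipole signal and $\frac32[z^2+(1-z)^2]$ for the triple-gauge signal. A threshold on the lepton or on the missing momentum removes an interval of length $z_0$ at one end, and $z_0<1/2$ in the sensitive bins. The difference of the two losses is
\[
\int_0^{z_0}dz\,\Big\{\tfrac32[z^2+(1-z)^2]-6z(1-z)\Big\}=\tfrac32z_0(1-z_0)(1-2z_0)\ge0 .
\]
Taking the acceptances to be equal thus underestimates the dipole signal. With that conservative choice the two signals agree bin by bin, for any parton distributions, when Eqs.~(\ref{Wdip}) and (\ref{WWW}) are equal. Equation (\ref{cwww}) becomes
\begin{equation}
\sqrt{|D_u|^2+|D_d|^2}<\frac{3eg^3}{4\sqrt2}\times0.91\ {\rm TeV}^{-2}=0.042\ {\rm TeV}^{-2}.\label{Wlim}
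\end{equation}

A second CMS analysis of the Run 2 data, which also uses an azimuthal angle, finds $-0.062<C_{3W}<0.052$ TeV$^{-2}$, where $|C_{3W}|=g^3|c_{WWW}|/4$ \cite{cmsWa2}. Its larger endpoint corresponds to $0.041$ TeV$^{-2}$, in agreement with Eq.~(\ref{Wlim}).

\subsection{The Z+$\gamma$ channel}

ATLAS counted $\nu\bar\nu\gamma$ events with photon $p_T>p_0=600$ GeV in 36.1 fb$^{-1}$. Without form factors, the 95\% CL limits on the neutral triple-gauge couplings are \cite{atlasZa}
\begin{align}
h_3^\gamma&\in[-3.7,3.7]\times10^{-4},&h_4^\gamma&\in[-4.4,4.3]\times10^{-7},\nonumber\\
h_3^Z&\in[-3.2,3.3]\times10^{-4},&h_4^Z&\in[-4.5,4.4]\times10^{-7}.\label{hlim}
\end{align}
None of these signals has the dipole spectrum. However, the four limits fix ratios of moments of the parton luminosity, and these suffice to bound the dipole yield from below. Terms of order $m_Z^2/p_0^2\simeq2\%$ are dropped in this subsection.

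For an $s$-channel boson $V=\gamma,Z$ of momentum $p$, the vertex is \cite{bb}
\[
e\,\frac{s-m_V^2}{m_Z^2}\Big[h_3^V\varepsilon^{\mu\alpha\beta\rho}k_\rho+\frac{h_4^V}{m_Z^2}p^\alpha\varepsilon^{\mu\beta\rho\sigma}p_\rho k_\sigma\Big].
\]
The prefactor cancels the propagator, and a longitudinal outgoing $Z$ dominates. Contracting with $q_\alpha/m_Z$ shows that $h_4^V$ acts like an $h_3^V$ of size $h_4^Vs/(2m_Z^2)$. The polarization sum is the one that led to Eq.~(\ref{Ha}), and gives
\[
\sum|M_3|^2=\frac{e^4w_q^V(h_3^V)^2}{2m_Z^6}\,s\,(t^2+u^2).
\]
The weights for $(u,d)$ are $w^\gamma_q=2Q^2=(0.889,0.222)$ and $w^Z_q=G/e^2=(0.807,1.041)$.

Let $s_0=4p_0^2=1.44$ TeV$^2$ and $x=s/s_0$. The cut requires $|\cos\theta|<\beta=\sqrt{1-1/x}$. The fractions of the distributions $tu$ and $t^2+u^2$ that pass it are, respectively,
\[
A_1=\beta\Big(1+\frac1{2x}\Big),\qquad A_2=\beta\Big(1-\frac1{4x}\Big).
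\]
Write event yields as $\sum_q\int(dx/x)\,\ell_q(x)\,\hat\sigma_q$. The function $\ell_q\ge0$ contains the parton luminosity per unit $\ln s$, the integrated luminosity, the branching fraction and the efficiency for the triple-gauge signal. The dipole signal is more central, so the same efficiency is a conservative choice for it. Define
\[
I_1^q=\int_1^\infty\!dx\,\ell_qA_1,\qquad I_2^q=\int_1^\infty\!dx\,\ell_q\,xA_2,\qquad I_4^q=\int_1^\infty\!dx\,\ell_q\,x^3A_2 .
\]
By the Proposition, the excess over the SM caused by any set of electroweak dipoles obeys
\begin{equation}
N_{\rm dip}\ge\frac{s_0}{144\pi}\sum_q|C_q|^2I_1^q .\label{Ndip}
\end{equation}
The quadratic triple-gauge yields are
\begin{equation}
N_3^V=\frac{e^4(h_3^V)^2s_0^2}{576\pi m_Z^6}\sum_qw_q^VI_2^q,\qquad
N_4^V=\frac{e^4(h_4^V)^2s_0^4}{2304\pi m_Z^{10}}\sum_qw_q^VI_4^q .\label{N34}
\end{equation}

A counting experiment has one upper limit $N_{95}$ on the excess, if differences between the systematic uncertainties of the signals are neglected. Suppose the excess is $n_1h+n_2h^2$ and the interval has endpoints $h_\pm$. Then $N_{95}=n_2\bar h^2$ with $\bar h^2=|h_+h_-|$, whatever the interference term $n_1$. All four yields (\ref{N34}) therefore equal $N_{95}$ at the values $\bar h$ given by Eq.~(\ref{hlim}).

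The equations $N_3^\gamma=N_3^Z$ and $N_4^\gamma=N_4^Z$ give
\begin{equation}
r\equiv I_2^d/I_2^u=0.46,\qquad I_4^d/I_4^u\lesssim0.1 .\label{r}
\end{equation}
The second ratio is sensitive to rounding, and I use only that it is smaller than $r$. The equation $N_3^\gamma=N_4^\gamma$ then gives
\begin{equation}
\frac{I_4^d}{I_2^d}\le\frac{I_4^u}{I_2^u}\le\Big(1+\frac r4\Big)\Big(\frac{2m_Z^2\bar h_3^\gamma}{s_0\bar h_4^\gamma}\Big)^2<108 .\label{mom}
\end{equation}
If $I_1^q\ge\rho I_2^q$ for both flavors, the condition $N_{\rm dip}<N_{95}$ implies
\begin{equation}
|C_u|^2+r|C_d|^2<\frac{e^4(\bar h_3^\gamma)^2s_0\,w_u^\gamma(1+r/4)}{4m_Z^6\,\rho}=\frac{8.2\times10^{-4}}{\rho}\ {\rm TeV}^{-4}.\label{Zlim}
\end{equation}

Finding $\rho$ is a moment problem of the classical Chebyshev type. For arbitrary $\ell_q$, H\"older's inequality and $A_2\le A_1$ give $I_2\le I_1^{2/3}I_4^{1/3}$. With Eq.~(\ref{mom}), one may take
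\begin{equation}
\rho=108^{-1/2}=0.096 .\label{rho0}
\end{equation}
A better value follows if the luminosity falls with energy. Consider
\[
\psi(x)=\frac1x\Big(1+\frac3{4x-1}\Big)-0.26+7\times10^{-4}x^2 .
\]
This function is convex for $x\ge1$. It vanishes at $x_1\simeq4.78$ and $x_2\simeq16.81$, and is negative only between them.

\medskip\noindent
{\bf Lemma.} {\it Suppose that $\varphi(x)=x\ell(x)$ is non-increasing for $x\ge x_1$, and that $\varphi(x)\ge\varphi(x_1)$ for $1\le x\le x_1$. Then $I_1\ge0.26\,I_2-7\times10^{-4}I_4$.}

\medskip\noindent
{\it Proof.} The difference of the two sides is $\int\varphi A_2\psi\,dx$. Replace $\varphi$ by the constant $\varphi(x_1)$ on $[1,x_1]$. This cannot increase the integral, and it makes $\varphi$ non-increasing everywhere. Since $\varphi$ vanishes at the kinematic limit, integration by parts gives $\int\Psi\,(-d\varphi)$, where $\Psi(X)=\int_1^XA_2\psi\,dx$. It suffices to show $\Psi\ge0$.

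We have $\Psi=J_1-0.26J_2+7\times10^{-4}J_4$. With $\beta=\beta(X)$ and $L=2\,{\rm artanh}\,\beta$,
\begin{align*}
J_1&=\int_1^X\frac{A_1}{x}\,dx=L-2\beta+\frac{\beta^3}{3},\\
J_2&=\int_1^XA_2\,dx=X\beta+\frac\beta2-\frac{3L}{4},\\
J_4&=\int_1^Xx^2A_2\,dx=\beta^3\Big(\frac{X^3}{3}+\frac{X^2}{8}\Big)+\frac{2X\beta-L}{32}.
\end{align*}
The function $\Psi$ starts at zero, rises until $x_1$, falls until $x_2$, and rises afterwards. At $x_2$ one finds $(J_1,J_2,J_4)=(2.542,\,13.654,\,1477.3)$, so $\Psi(x_2)=0.026>0$. \hfill$\square$

\medskip
The point $x_1$ corresponds to $\sqrt s=2.6$ TeV. The hypothesis says that $s\,\ell_q$ decreases above this energy and is no smaller between 1.2 and 2.6 TeV than at 2.6 TeV. This is expected from the steep fall of the antiquark densities at momentum fractions above about 0.1, and I adopt it as an assumption. The Lemma and Eq.~(\ref{mom}) then allow
\begin{equation}
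\rho=0.184 .\label{rho1}
\end{equation}

CMS has recently published tighter limits on $h_3^V$ \cite{cmsZa}. They come from a binned fit, to which this counting argument does not directly apply, so I do not use them.

\section{Results and interpretation}\label{sec:res}

Table~\ref{tab} lists the limits that follow from Eqs.~(\ref{comb}), (\ref{Wlim}) and (\ref{Zlim}). The results of Ref.~\cite{areg} are taken from its Table~I, using the better of the Drell--Yan and diboson values. They are converted with $|C_{qB}|=g'|f_{qB}|/2\Lambda^2$, $|C_{qW}|=g|f_{qW}|/2\Lambda^2$ and $|C_q|=e|F_{q\gamma}|/2\Lambda^2$. For Ref.~\cite{bd} the larger endpoint of each one-parameter interval is shown.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|l}
\hline
Coefficient&H+$\gamma$ \cite{bd}&Ref.~\cite{areg}&This work&Channel and condition\\
\hline
$|C_{uB}|$&0.21&0.139&{\bf 0.048}&W+$\gamma$, $C_{qW}=0$\\
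$|C_{dB}|$&0.30&0.171&{\bf 0.048}&W+$\gamma$, $C_{qW}=0$\\
$|C_{uW}|$&0.44&0.094&0.087&W+$\gamma$, $C_{qB}=0$\\
$|C_{dW}|$&0.39&0.117&0.087&W+$\gamma$, $C_{qB}=0$\\
\hline
$|C_u|$&--&0.122&{\bf 0.067} (0.092)&Z+$\gamma$, all dipoles free\\
$|C_d|$&--&0.142&{\bf 0.098} (0.136)&Z+$\gamma$, all dipoles free\\
\hline
\end{tabular}
\caption{Upper limits at 95\% CL in TeV$^{-2}$. The last two rows use Eq.~(\ref{rho1}). The values in parentheses use Eq.~(\ref{rho0}), which assumes nothing about the shape of the parton luminosity.}\label{tab}
\end{table}

The limits of Ref.~\cite{areg} are marginalized, so the last two rows compare directly. For the first two rows, Eqs.~(4.1) and (4.2) of that paper show that setting $C_{qW}=0$ tightens its Drell--Yan limits by $\sqrt5/2$ at high energy, to $0.124$ and $0.153$ TeV$^{-2}$. On this equal footing the gains are factors of 2.6 for $C_{uB}$ and 3.2 for $C_{dB}$. The limits on $C_{qW}$ are only comparable with the earlier ones.

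The contact contribution to H+$\gamma$ production is proportional to $|C_q|^2$ in every kinematic region. Its largest allowed value therefore drops by factors of about 7 and 10 for the operators $C_{uB}$ and $C_{dB}$. With all dipoles free, it drops by factors of about 3 for up quarks and 2 for down quarks.

The main uncertainty is the leading-order ratio of signals. If higher orders and efficiencies multiply this ratio by $\kappa$, each limit is multiplied by $\kappa^{-1/2}$. A 20\% change in $\kappa$ moves the limits by about 10\%. The gains on $C_{uB}$, $C_u$ and $C_d$ would disappear only for $\kappa$ below $0.15$, $0.30$ and $0.48$, respectively. Rounding in Eq.~(\ref{hlim}) allows $0.36<r<0.56$, which moves the limit on $|C_d|$ between $0.09$ and $0.11$ TeV$^{-2}$.

The contact couplings also give the quarks an anomalous dipole moment of size $\sqrt2v|C_q|$. With all dipoles free, this is below $1.5\times10^{-18}\,e\,$cm for the up quark and $2.2\times10^{-18}\,e\,$cm for the down quark, at TeV scales. The neutron electric dipole moment constrains the imaginary parts far more strongly, so the new information concerns the magnetic moments.

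The limit on $C_{qB}$ corresponds to $|C_{qB}|^{-1/2}\gtrsim4.6$ TeV. As in Refs.~\cite{bd,areg}, dimension-eight operators are neglected, so the limits apply to models whose new states lie above the few-TeV energies probed. The SM gauge couplings of the quarks are held fixed.

\section{Summary and outlook}\label{sec:sum}

Once Higgs decay data are imposed, the largest possible hard H+$\gamma$ signal at dimension six comes from the $q\bar qH\gamma$ contact couplings. Gauge invariance ties these couplings to W+$\gamma$ and Z+$\gamma$ production, where existing searches bound them more tightly than the published Drell--Yan and H+$\gamma$ analyses do. The W+$\gamma$ spectrum gives $|C_{uB}|,|C_{dB}|<0.048$ TeV$^{-2}$ for $C_{qW}=0$, independently of the parton distributions. The Z+$\gamma$ data give $|C_u|<0.067$ TeV$^{-2}$ and $|C_d|<0.098$ TeV$^{-2}$ for a falling luminosity. By the inequality (\ref{main}), no choice of the other electroweak dipoles weakens these two limits at tree level.

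A direct fit of the dipole signal to the CMS Z+$\gamma$ spectrum \cite{cmsZa} would use nearly four times as much data and avoid the loss in the moment inequality. A next-to-leading order calculation would determine $\kappa$. Future W+$\gamma$ limits on $c_{WWW}$ can be converted through Eq.~(\ref{Wlim}) as long as the quadratic term dominates them.

\end{document}
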